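\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fol}{\operatorname{Fol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Ax}{\operatorname{Ax}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{MainDefinition}{Definition}

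\title{Uniform non-amenability and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated group is uniformly non-amenable if its isoperimetric
constant admits a positive lower bound that is independent of the generating
set. This property passes from a subgroup of finite index to the ambient group.
We show that the converse fails: there is a torsion-free CAT(0) group that is
uniformly non-amenable and has a subgroup of index two that is not.

More generally, we determine all the ways in which uniform non-amenability can
be distributed among the subgroups containing a given normal subgroup of finite
index. We also show that two groups with isomorphic Cayley graphs need not be
simultaneously uniformly non-amenable.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a group with a finite generating set $S$, and put
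\[
\Fol(\Gamma,S)=\inf_A\ \max_{s\in S}\frac{|sA\setminus A|}{|A|},
\qquad
\Fol(\Gamma)=\inf_S\ \Fol(\Gamma,S),
\]
where $A$ ranges over the non-empty finite subsets of $\Gamma$. By F\o lner's
criterion, $\Fol(\Gamma,S)$ vanishes exactly when $\Gamma$ is amenable. The
group $\Gamma$ is \emph{uniformly non-amenable} if $\Fol(\Gamma)>0$.

This notion goes back, in slightly different forms, to Shalom \cite{Sha}, Osin
\cite{Osi} and Arzhantseva--Burillo--Lustig--Reeves--Short--Ventura
\cite{ABLRSV}. It implies uniform exponential growth. It holds for
non-elementary hyperbolic groups \cite{Kou,ABLRSV}, and Breuillard--Gelander
proved it for all finitely generated non-amenable linear groups \cite{BG}. On
the other hand, the Baumslag--Solitar group $\BS(2,3)$ is neither amenable nor
uniformly non-amenable \cite{Osi,ABLRSV}.

In \cite{Sha,Osi} finite sets are replaced by unit vectors of $\ell^2(\Gamma)$,
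while in \cite{ABLRSV} one counts the points of $A$ that have a neighbour
outside $A$. To cover all these versions at once, we state our results in terms
of the following two properties. The first implies every version of uniform
non-amenability and the second contradicts every version
(\S\ref{ss-folner}).

\begin{MainDefinition}
A finitely generated group has \emph{short free subgroups} if there is $L$ such
that, for every finite generating set $S$, some two elements of $S$-length at
most $L$ freely generate a free group of rank two. We call a group $\Lambda$
\emph{nearly amenable} if it has generating sets $S_k$ of bounded cardinality
with $\Fol(\Lambda,S_k)\to0$.
\end{MainDefinition}

\subsection*{Subgroups of finite index}

If $\Lambda$ has index $k$ in $\Gamma$, then
$\Fol(\Gamma)\geq\Fol(\Lambda)/(2k-1)$. So uniform non-amenability passes from
$\Lambda$ to $\Gamma$. The problem addressed here is whether it also passes
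from $\Gamma$ to $\Lambda$, or equivalently whether it is an invariant of
commensurability. The results quoted above give a positive answer among linear
groups and among hyperbolic groups. To our knowledge the general case has been
open since the notion was introduced. We answer it in the negative.

\begin{MainTheorem}\label{thm-index2}
There is a torsion-free CAT(0) group $\Gamma$ with a subgroup $\Lambda$ of index
two such that $\Gamma$ has short free subgroups and $\Lambda$ is nearly
amenable.
\end{MainTheorem}

A CAT(0) group is a group acting properly and cocompactly by isometries on a
CAT(0) space. Such a group is finitely presented.

\begin{MainCorollary}
Uniform non-amenability is not an invariant of commensurability, even among
torsion-free finitely presented groups. The class of weakly amenable groups in
the sense of Osin \cite{Osi} is not closed under finite extensions.
\end{MainCorollary}

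The phenomenon is unrelated to growth. Both groups in Theorem~\ref{thm-index2}
are HNN-extensions along proper subgroups, so both have uniform exponential
growth by \cite{BdlH}.

\subsection*{Prescribing the uniformly non-amenable subgroups}

Let $\chi\colon\Gamma\to Q$ be a surjection onto a finite group. The subgroups
$R\leq Q$ for which $\chi^{-1}(R)$ is not uniformly non-amenable form a family
that is closed under conjugation and, by the inequality above, under taking
subgroups. The empty family arises from $F_2\times Q$, where $F_r$ denotes the
free group of rank $r$. Our second result says that every other such family
arises as well.

\begin{MainTheorem}\label{thm-family}
Let $Q$ be a finite group, and $\cF$ a non-empty family of subgroups of $Q$ that
is closed under conjugation and under taking subgroups. There are an integer
$d$, a locally finite regular tree $T$, a cocompact lattice $\Gamma$ in
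$\Isom(\R^d)\times\Aut(T)$ and a surjection $\chi\colon\Gamma\to Q$ such that,
for every $R\leq Q$:
\begin{itemize}
\item if $R\in\cF$, then $\chi^{-1}(R)$ is nearly amenable;
\item if $R\notin\cF$, then $\chi^{-1}(R)$ has short free subgroups.
\end{itemize}
\end{MainTheorem}

The same construction shows that the failure may first occur at an arbitrarily
large index.

\begin{MainCorollary}\label{cor-deep}
For every $n$ there is a CAT(0) group in which all subgroups of index at most
$n$ are uniformly non-amenable, while some subgroup of finite index is not.
\end{MainCorollary}

\subsection*{Groups with a common geometry}

Theorem~\ref{thm-index2} implies that uniform non-amenability is not a
quasi-isometry invariant. This weaker statement can already be extracted from
the literature, although we have not seen it recorded. Indeed, Whyte proved that
$\BS(2,3)$ is quasi-isometric to $\BS(4,6)$ \cite{Why}, and the latter maps onto
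$\Z/2\Z*\Z$. These two groups are not commensurable, since all finite quotients
of $\BS(2,3)$ are solvable. We show that sharing a model space, or even a Cayley
graph, does not help.

\begin{MainTheorem}\label{thm-geometry}
There is a nearly amenable group $\Lambda$ with the following properties.
\begin{enumerate}
\item For some $r\geq2$, the groups $\Lambda$ and $\Z^2\times F_r$ are cocompact
lattices in the same locally compact group.
\item Some Cayley graph of $\Lambda$ is isomorphic to a Cayley graph of a group
with short free subgroups.
\end{enumerate}
\end{MainTheorem}

\subsection*{Outline and organisation}

Our groups are built on the lattices in $\Isom(\R^2)\times\Aut(T)$ studied by
Leary--Minasyan \cite{LM}. The basic one is
\[
\bigl\langle\, \Z[i],\,t \ \bigm|\ t\,((2+i)v)\,t^{-1}=(2-i)v
\ \text{ for all } v\in\Z[i] \,\bigr\rangle .
\]
It is nearly amenable for the same reason as $\BS(2,3)$: it is generated by $t$
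together with elements fixing a long part of the axis of $t$. The group
$\Lambda$ of Theorem~\ref{thm-index2} is a quotient of it. We arrange that no
element of $\Gamma\setminus\Lambda$ fixes two consecutive, coherently oriented
edges of the Bass--Serre tree of $\Gamma$. This prevents $\Gamma$ from having
generating sets of the same kind, and a ping-pong argument then applies to all
of its generating sets.

Section~\ref{s-prelim} collects standard facts. Section~\ref{s-criteria}
contains a criterion for short free subgroups and a criterion for near
amenability. Theorems~\ref{thm-index2} and~\ref{thm-geometry} are proven in
Section~\ref{s-index2}. Theorem~\ref{thm-family} and Corollary~\ref{cor-deep}
are proven in Section~\ref{s-family}, which does not depend on
Section~\ref{s-index2}.

\section{Preliminaries}\label{s-prelim}

Two elements of a group form a \emph{free pair} if they freely generate a free
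group of rank two. Cayley graphs are unlabelled, and are taken with respect to
finite generating sets.

\subsection{On F\o lner constants}\label{ss-folner}

Let $\lambda$ be the left regular representation, and let $\kappa(\Gamma,S)$ be
the infimum of $\max_{s\in S}\|\lambda(s)\xi-\xi\|$ over the unit vectors
$\xi\in\ell^2(\Gamma)$. This is the constant used in \cite{Sha,Osi}. Indicator
functions give $\kappa(\Gamma,S)^2\leq2\Fol(\Gamma,S)$. The constant used in
\cite{ABLRSV} lies between $\Fol(\Gamma,S)$ and $2|S|\Fol(\Gamma,S)$. Hence all
three constants have infimum zero for a nearly amenable group. By the next
lemma, all three have positive infimum for a group with short free subgroups.

\begin{Lemma}\label{lem-basic}
Let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item If $\Gamma$ has short free subgroups with constant $L$, then
$\Fol(\Gamma,S)\geq1/(2L)$ and $\kappa(\Gamma,S)\geq\sqrt{2-\sqrt3}/L$ for
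every $S$.
\item If a quotient of $\Gamma$ has short free subgroups, then so does $\Gamma$.
This applies if $\Gamma$ maps onto $F_r$ with $r\geq2$.
\item If $\Lambda$ has index $k$ in $\Gamma$, then
$\Fol(\Lambda)\leq(2k-1)\Fol(\Gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functions $g\mapsto|gA\setminus A|$ and $g\mapsto\|\lambda(g)\xi-\xi\|$ are
subadditive and invariant under inversion.

(1) Let $u,v$ be a free pair of $S$-length at most $L$. Join $a\in A$ to $ua$
and to $va$ whenever these belong to $A$. The resulting graph is a forest with
$2|A|-|uA\setminus A|-|vA\setminus A|$ edges, so
$|uA\setminus A|+|vA\setminus A|>|A|$. Kesten's computation of the spectral
radius of $F_2$ \cite{Kes} gives
$\|\lambda(u)\xi-\xi\|^2+\|\lambda(v)\xi-\xi\|^2\geq4-2\sqrt3$. Both bounds
follow by subadditivity.

(2) Any lift of a free pair is a free pair. A generating set of $F_r$ contains
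two non-commuting elements, and these form a free pair.

(3) By Schreier's lemma, $\Lambda$ is generated by the set $S'$ of its elements
of $S$-length at most $2k-1$. Let $\epsilon>\Fol(\Gamma,S)$. There is
$A\subset\Gamma$ with $|gA\setminus A|\leq(2k-1)\epsilon|A|$ for all $g\in S'$.
Cut $A$ along the right cosets of $\Lambda$, and move the pieces by right
translations to disjoint positions in $\Lambda$. This is possible if $\Lambda$
is infinite, as we may assume. Their union satisfies the same inequalities.
\end{proof}

\subsection{On trees}

A hyperbolic automorphism $g$ of a simplicial tree has an axis $\Ax(g)$ and a
translation length $\ell(g)\geq1$. The \emph{overlap} of two hyperbolic
automorphisms is the length, possibly infinite, of the intersection of their
axes. It is zero if the axes are disjoint. We use the following form of the
ping-pong lemma \cite[Lemma 2.6]{CM}.

\begin{Lemma}\label{lem-pingpong}
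Two hyperbolic automorphisms whose overlap is strictly smaller than both
translation lengths form a free pair.
\end{Lemma}

\subsection{On HNN-extensions}\label{ss-hnn}

Let $\iota,\jmath\colon C\to P$ be injective homomorphisms, and
\[
\Gamma=\langle\, P,\,t \mid t\,\iota(c)\,t^{-1}=\jmath(c)
\text{ for all } c\in C \,\rangle .
\]
Let $h\colon\Gamma\to\Z$ be the homomorphism with $h(P)=0$ and $h(t)=1$. The
Bass--Serre tree $T$ \cite{Ser} has vertex set $\Gamma/P$ and edge set
$\Gamma/\jmath(C)$, and the edge $g\jmath(C)$ goes from $gP$ to $gtP$. The
\emph{height} of the vertex $gP$ is $h(g)$.

A path of length two is \emph{monotone} if its three vertices have distinct
heights. The stabilizers of the edges going up from the vertex $P$ are the
$P$-conjugates of $\jmath(C)$. The stabilizers of the edges going down from it
are the $P$-conjugates of $\iota(C)$. So the pointwise stabilizer of a monotone
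path is conjugate in $\Gamma$ to
\begin{equation}\label{eq-stab}
g\,\iota(C)\,g^{-1}\cap g'\jmath(C)\,g'^{-1}
\qquad\text{for some } g,g'\in P.
\end{equation}

\begin{Lemma}\label{lem-lattice}
Suppose that $\iota(C)$ and $\jmath(C)$ have the same finite index $r$ in $P$.
Suppose that $\Gamma$ acts by isometries on $\R^d$, with $P$ acting properly and
cocompactly and $\iota(C)$ acting faithfully. Then $\Gamma$ and $\Z^d\times F_r$
both embed as cocompact lattices in $\Isom(\R^d)\times\Aut(T)$.
\end{Lemma}

\begin{proof}
The tree $T$ is regular of degree $2r$, so $F_r$ acts simply transitively on its
vertices. The group $\Gamma$ is transitive on the vertices of $T$, with
stabilizer $P$, so it acts properly and cocompactly on $\R^d\times T$. An
element acting trivially on $T$ lies in $\iota(C)$, so this action is faithful.
\end{proof}

\section{Two criteria}\label{s-criteria}

\subsection{Short free subgroups}

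The following criterion controls all generating sets at once.

\begin{Theorem}\label{thm-criterion}
Let $G$ be a finitely generated subgroup of an HNN-extension as in
\S\ref{ss-hnn}, and let $\chi\colon G\to Q$ be a homomorphism to a finite group
of order $m\geq2$. Assume that:
\begin{enumerate}
\item the homomorphism $\psi=(h\bmod m,\ \chi)\colon G\to\Z/m\Z\times Q$ is
surjective;
\item the pointwise stabilizer in $G$ of each monotone path is mapped by $\chi$
to a proper subgroup of $Q$.
\end{enumerate}
Then $G$ has short free subgroups, with $L=m^2(m+6)$.
\end{Theorem}

We need two lemmas. The first allows the translation lengths in
Lemma~\ref{lem-pingpong} to be very different.

\begin{Lemma}\label{lem-overlap}
Let $a,g$ be hyperbolic with $\ell(a)\leq\ell(g)$, and suppose their overlap $D$
is less than $n\ell(g)$. Then one of $(a^2,g^2)$ and $(g^n,ag^na^{-1})$ is a
free pair.
\end{Lemma}

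\begin{proof}
Put $p=\ell(a)$. If $D\leq p$, then Lemma~\ref{lem-pingpong} applies to
$a^2,g^2$. Suppose $D>p$. Identify $\Ax(a)$ with $\R$ so that $a$ adds $p$ and
$\Ax(g)\cap\Ax(a)=[0,D]$. Then $a\Ax(g)\cap\Ax(a)=[p,D+p]$. The lines $\Ax(g)$
and $a\Ax(g)$ both contain the non-degenerate segment $[p,D]$. At each end of
this segment, one of them continues along $\Ax(a)$ and the other leaves it. So
their intersection is exactly $[p,D]$, and Lemma~\ref{lem-pingpong} applies to
$g^n$ and $ag^na^{-1}$.
\end{proof}

The second lemma is the Euclidean algorithm, as it appears in the periodicity
theorem of Fine--Wilf \cite{FW}. We say that an automorphism $a$ \emph{shifts}
the geodesic path $(v_0,\dots,v_D)$ \emph{by} $p$, where $0\leq p\leq D$, if
$av_j=v_{j+p}$ for all $0\leq j\leq D-p$.

\begin{Lemma}\label{lem-euclid}
Suppose $a$ and $b$ shift $(v_0,\dots,v_D)$ by $p$ and $p'$, with $p+p'\leq D$.
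Then $\langle a,b\rangle$ is generated by two elements, one of which fixes
$v_0,\dots,v_{D-p-p'}$.
\end{Lemma}

\begin{proof}
We use induction on $p+p'$, and may assume $p\leq p'$. If $p=0$, then $a$ fixes
the path. Otherwise $a$ and $a^{-1}b$ shift $(v_0,\dots,v_{D-p})$ by $p$ and
$p'-p$. The sum of the shifts has decreased, and $D-p-p'$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
Let $S$ be a finite generating set of $G$. The target of $\psi$ has $m^2$
elements. So for each $q\in Q$ there is $g_q\in G$ of $S$-length at most $m^2$
with $\psi(g_q)=(1,q)$. As $h(g_q)\neq0$, all these elements are hyperbolic. Let
$g$ be one of them with the largest translation length, and put $\ell=\ell(g)$.
If some $g_q$ has overlap less than $(m+4)\ell$ with $g$, then
Lemma~\ref{lem-overlap} provides a free pair of $S$-length at most $m^2(m+6)$.

Assume for a contradiction that all these overlaps are at least $(m+4)\ell$. Fix
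a segment $I=(v_0,\dots,v_{4\ell})$ of $\Ax(g)$, and let
$J=(v_0,\dots,v_{2\ell})$. Every segment of $\Ax(g)$ of length $(m+4)\ell$
contains a translate of $I$ by a power of $g^m$. Since $\psi(g^m)$ is trivial,
conjugating $g_q$ by such a power produces an element $a_q$ with
\[
\psi(a_q)=(1,q),\qquad \ell(a_q)\leq\ell,\qquad I\subset\Ax(a_q).
\]
The $S$-length of $a_q$ will play no role.

Fix $q\in Q$, of order $k$. Up to inversion, $a_1$ and $a_q$ each shift $I$ by
at most $\ell$. By Lemma~\ref{lem-euclid} we have
$\langle a_1,a_q\rangle=\langle c,e\rangle$, where $e$ fixes $J$ pointwise. The
image of this subgroup under $\psi$ is the abelian group
$\Z/m\Z\times\langle q\rangle$, of order $mk$. The order of $\psi(c)$ is at most
$m$, so that of $\psi(e)$ is at least $k$. Also $h(e)=0$, because $e$ fixes a
vertex. Therefore $\chi(e)$ generates $\langle q\rangle$.

As $q$ was arbitrary, the pointwise stabilizer of $J$ maps onto $Q$. But the
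heights of the endpoints of $J$ differ by $2|h(g)|\geq2$, so $J$ contains a
monotone path. This contradicts (2).
\end{proof}

\subsection{Near amenability}

The next proposition adapts the treatment of Baumslag--Solitar groups in
\cite{Osi,ABLRSV}.

\begin{Proposition}\label{prop-folner}
Let $\alpha,\beta\in\Z[i]$ be non-zero and coprime. Let $\Lambda$ be a group
generated by:
\begin{itemize}
\item a subgroup $U$, endowed with the structure of a free $\Z[i]$-module of
finite rank;
\item a finite subgroup $R$ normalizing $U$;
\item an element $t$ centralizing $R$, with $t(\alpha u)t^{-1}=\beta u$ for all
$u\in U$.
\end{itemize}
Assume there is a homomorphism $h\colon\Lambda\to\Z$ with $h(U)=0$ and $h(t)=1$.
Then $\Lambda$ is nearly amenable.
\end{Proposition}

\begin{proof}
Let $u_1,\dots,u_d$ be a $\Z$-basis of $U$. For $k\geq1$ put
\[
S_k=\{t\}\cup R\cup\{(\alpha\beta)^ku_1,\dots,(\alpha\beta)^ku_d\}.
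\]
For $u\in U$ and $|j|\leq k$ we have
\begin{equation}\label{eq-conj}
t^{-j}\bigl((\alpha\beta)^ku\bigr)t^{j}=\alpha^{k+j}\beta^{k-j}u .
\end{equation}
Taking $j=\pm k$, we see that $\langle S_k\rangle$ contains
$\alpha^{2k}U+\beta^{2k}U=U$. So $S_k$ generates $\Lambda$.

By \eqref{eq-conj}, the finitely many elements $t^{-j}st^j$, with
$s\in S_k\setminus\{t\}$ and $0\leq j<k$, lie in the virtually abelian group
$UR$. Choose a non-empty finite set $B\subset UR$ such that
$|zB\setminus B|\leq|B|/k$ for each of these elements $z$. The sets
$B,tB,\dots,t^{k-1}B$ are disjoint, as one sees by applying $h$. Let $A$ be
their union. Then $|tA\setminus A|=|A|/k$. For $s\in S_k\setminus\{t\}$, the
equality $st^jB=t^j(t^{-j}st^j)B$ gives $|sA\setminus A|\leq|A|/k$. Thus
$\Fol(\Lambda,S_k)\leq1/k$.
\end{proof}

In both constructions below, generation is checked with the following remark.

\begin{Lemma}\label{lem-perfect}
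If $U$ is abelian and $K$ is perfect, a subgroup of $U\times K$ that projects
onto both factors is equal to $U\times K$.
\end{Lemma}

\begin{proof}
Its derived subgroup is $\{0\}\times K$.
\end{proof}

\section{Subgroups of index two}\label{s-index2}

In this section we put
\[
V=\Z[i],\qquad W=(1+i)V,\qquad \alpha=2+i,\qquad \beta=2-i .
\]
The ideal $W$ has index two in $V$. The elements $\alpha,\beta$ are coprime and
are congruent to $1$ modulo $W$. The rings $V/\alpha W$ and $V/\beta W$ are both
isomorphic to $\Z/10\Z$.

\subsection{The construction}\label{ss-construction}

Let $E$ be a group generated by two elements $x,y$ with $x^{10}=y^{10}=1$. For
$v\in V$, we write $x^v$ for $x^n$, where $n\in\Z$ is congruent to $v$ modulo
$\beta W$. We write $y^v$ for $y^{n'}$, where $n'\in\Z$ is congruent to $v$
modulo $\alpha W$. Define injective homomorphisms
$\iota,\jmath\colon V\to V\times E$ by
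\[
\iota(v)=(\alpha v,x^v),\qquad \jmath(v)=(\beta v,y^v).
\]
They satisfy
\begin{equation}\label{eq-centre}
\jmath(\alpha w)=(5w,1)=\iota(\beta w)\qquad\text{for all } w\in W.
\end{equation}
Consider the subgroups
\[
Z=5W\times\{1\}\ \leq\ P_0=\langle\iota(W),\jmath(W)\rangle\ \leq\
P=\langle\iota(V),\jmath(V)\rangle .
\]
The group $P$ contains $Z$ and projects onto $E$, so it has finite index in
$V\times E$. The projection of $P_0$ to $E$ is $\langle x^2,y^2\rangle$.

Let $\Gamma(E)$ be the HNN-extension of $P$ associated with $\iota$ and
$\jmath$. The assignments $(v,e)\mapsto v+W$ and $t\mapsto0$ define a surjection
$\chi\colon\Gamma(E)\to V/W=\Z/2\Z$. We denote its kernel by $\Lambda(E)$.

\begin{Proposition}\label{prop-kernel}
If $\iota(1)\jmath(1)\in P_0$, then $\Lambda(E)\cap P=P_0$ and $\Lambda(E)$ is
nearly amenable.
\end{Proposition}

\begin{proof}
Write $X=\iota(1)$, $Y=\jmath(1)$ and $c=XY\in P_0$. The element $X$ centralizes
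$\iota(W)$, and $X\jmath(W)X^{-1}=c\jmath(W)c^{-1}$. Also $X^2\in P_0$. So $X$
normalizes $P_0$. Since $Y=X^{-1}c$, we get $P=P_0\cup XP_0$, which gives the
first claim.

The subgroup $H=\langle t,\iota(W)\rangle$ of $\Lambda(E)$ contains $P_0$. We
have $XtX^{-1}=XY^{-1}t$ and $XY^{-1}\in P_0$, so $X$ normalizes $H$. Hence
$\Gamma(E)=H\cup XH$, and $H=\Lambda(E)$. By \eqref{eq-centre},
$t\,\iota(\alpha w)\,t^{-1}=\iota(\beta w)$ for all $w\in W$.
Proposition~\ref{prop-folner} applies with $U=\iota(W)$ and $R$ trivial.
\end{proof}

\subsection{An explicit lattice}\label{ss-explicit}

We now take $E=\Sym(10)$, with the odd permutations
\[
x=(1\ 2\ 3\ 4\ 5)(6\ 7),\qquad y=(1\ 2\ \cdots\ 10),
\]
and we write $K=\Alt(10)$. The next lemma shows in particular that $x$ and $y$
generate $E$.

\begin{Lemma}
We have $\langle x^2,y^2\rangle=K$.
\end{Lemma}

\begin{proof}
The $5$-cycle $x^2$ connects the two orbits of $y^2$, so the group is
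transitive. Being generated by elements of order $5$, it cannot permute two
blocks transitively. If it permuted five blocks of size two, then $x^2$, which
has order $5$ and has a fixed point, would preserve each block, which is absurd.
So the group is primitive. By Jordan's theorem \cite[Theorem 3.3E]{DM}, a
primitive group of degree $n$ containing a cycle of prime length at most $n-3$
contains $\Alt(n)$.
\end{proof}

\begin{Theorem}\label{thm-explicit}
The group $\Gamma=\Gamma(\Sym(10))$ has short free subgroups, and its subgroup
$\Lambda=\Lambda(\Sym(10))$ of index two is nearly amenable. The groups
$\Gamma$, $\Lambda$ and $\Z^2\times F_{5|K|}$ are cocompact lattices in
$\Isom(\R^2)\times\Aut(T)$.
\end{Theorem}

\begin{proof}
The group $P_0$ projects onto $\alpha W+\beta W=W$ and onto $K$. By
Lemma~\ref{lem-perfect},
\begin{equation}\label{eq-P0}
P_0=W\times K .
\end{equation}
This group contains $\iota(1)\jmath(1)=(4,xy)$, so $\Lambda$ is nearly amenable
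by Proposition~\ref{prop-kernel}.

We check the hypotheses of Theorem~\ref{thm-criterion} for $\Gamma$ and $\chi$.
The first holds because $\psi(t)=(1,0)$ and $\psi(\iota(1))=(0,1)$. Suppose an
element outside $\Lambda$ fixes a monotone path. By \eqref{eq-stab}, there are
$v,v'\in V\setminus W$ such that $\iota(v)$ and $\jmath(v')$ are conjugate in
$P$. Then an odd power of $x$ is conjugate in $\Sym(10)$ to an odd power of $y$.
This is impossible, since the former has fixed points and the latter has none.
So $\Gamma$ has short free subgroups.

Finally, let $(v,e)\in P$ act on $\C$ by $z\mapsto z+v$, and let $t$ act by the
rotation $z\mapsto(\beta/\alpha)z$. This defines an isometric action of
$\Gamma$. The projection $P\to V$ is onto with kernel $K$, so $\iota(V)$ and
$\jmath(V)$ have index $5|K|$ in $P$. Lemma~\ref{lem-lattice} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-index2}}

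To remove torsion we replace $\Sym(10)$ by a small cancellation quotient of
\[
F=\langle x\mid x^{10}\rangle*\langle y\mid y^{10}\rangle .
\]
We use two known results. Let $r\in F$ be a cyclically reduced word, not a
proper power, whose symmetrization satisfies the condition $C'(1/20)$ over the
free product. Let $\widetilde E$ be the quotient of $F$ by the normal closure of
$r$. Then:
\begin{enumerate}
\item[(I)] every element of finite order of $\widetilde E$ is conjugate to a
power of $x$ or of $y$ \cite[Theorem V.10.1]{LS};
\item[(II)] $\widetilde E$ acts properly and cocompactly on a CAT(0) cube
complex \cite{MS}.
\end{enumerate}

Keep the groups $P,P_0,Z$ of \S\ref{ss-explicit}. Let $\rho\colon F\to P/Z$ send
$x$ and $y$ to the classes of $\iota(1)$ and $\jmath(1)$.

\begin{Lemma}\label{lem-relator}
There is a word $r$ as above with $\rho(r)=1$ and
$r\in xy\langle x^2,y^2\rangle$.
\end{Lemma}

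\begin{proof}
We have $\rho(\langle x^2,y^2\rangle)=P_0/Z$, and this group contains
$\rho(xy)$. Choose $w_0\in\langle x^2,y^2\rangle$ with $\rho(xyw_0)=1$. Let $e$
be the order of the finite group $P/Z$, and let $r_n$ be the reduced form of
\[
xyw_0\prod_{j=1}^{n}(x^2y^2)^{je}(x^2y^4)^{e}.
\]
Then $\rho(r_n)=1$ and $r_n\in xy\langle x^2,y^2\rangle$. Reduction affects only
an initial part whose length is bounded independently of $n$. For large $n$, the
word $r_n$ begins with $x$, ends with $y^4$, and has at least $n^2$ syllables.
Exactly one syllable is an odd power of $x$, so $r_n$ is not a proper power.

There is $j_0$, independent of $n$, such that for $j_0\leq j\leq n$ the word
$y^4(x^2y^2)^{je}x^2y^4$ occurs exactly once in the cyclic word $r_n$ and does
not occur in its inverse. There is also a constant $c$ such that every subword
of the cyclic word $r_n$ with at least $cn$ syllables contains one of these
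words in its interior. So pieces have fewer than $cn$ syllables, and $r=r_n$
satisfies $C'(1/20)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-index2}]
Let $\widetilde E$ be defined by the word of Lemma~\ref{lem-relator}, and let
$\widetilde P_0\leq\widetilde P$ be the subgroups of $V\times\widetilde E$
constructed in \S\ref{ss-construction}. We show that $\Gamma(\widetilde E)$ and
$\Lambda(\widetilde E)$ have the required properties.

The map $\rho$ factors through $\widetilde E$. Its second coordinate is a
surjection $\widetilde E\to\Sym(10)$ respecting $x$ and $y$, which induces a
surjection $\Gamma(\widetilde E)\to\Gamma(\Sym(10))$. By
Theorem~\ref{thm-explicit} and Lemma~\ref{lem-basic}, $\Gamma(\widetilde E)$ has
short free subgroups.

The first coordinate of $\rho$ is a homomorphism
$\theta\colon\widetilde E\to V/5W$ with $\theta(x)=\alpha$ and
$\theta(y)=\beta$. Checking on $\iota(V)$ and $\jmath(V)$, we find
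\begin{equation}\label{eq-theta}
\theta(g)=v+5W\qquad\text{for all }(v,g)\in\widetilde P .
\end{equation}
So the kernel of $\widetilde P\to\widetilde E$ is $5W\times\{1\}$, which lies in
$\widetilde P_0$. Hence $\widetilde P_0$ is the full preimage of
$\langle x^2,y^2\rangle$. The relation $r=1$ puts $xy$ in
$\langle x^2,y^2\rangle$, so $\iota(1)\jmath(1)\in\widetilde P_0$. By
Proposition~\ref{prop-kernel}, $\Lambda(\widetilde E)$ is nearly amenable.

An element of finite order of $\widetilde P$ has the form $(0,g)$, and
$\theta(g)=0$ by \eqref{eq-theta}. Both $\alpha$ and $\beta$ have order $10$ in
$V/5W$, so (I) forces $g=1$. Thus $\widetilde P$ is torsion-free, and so is its
HNN-extension $\Gamma(\widetilde E)$.

Let $Y$ be the cube complex given by (II). The group $\widetilde P$ has finite
index in $V\times\widetilde E$, so it acts properly and cocompactly on
$\C\times Y$. The elements $x,y$ have finite order and therefore fix points
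$p_x,p_y\in Y$. Let $V$ act by translations on $\C$, equipped with the metric
$\sqrt5\,|z-z'|$. The maps $z\mapsto(\alpha z,p_x)$ and $z\mapsto(\beta z,p_y)$
are isometric embeddings of this plane into $\C\times Y$, equivariant for
$\iota$ and $\jmath$ respectively. The equivariant gluing theorem for
HNN-extensions \cite[Proposition II.11.21]{BH} says that, given two such
embeddings and cocompact actions, the HNN-extension acts properly and
cocompactly on a CAT(0) space.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-geometry}}

We take the group $\Lambda$ of Theorem~\ref{thm-explicit}, for which assertion
(1) is already proven. For assertion (2) we use the following graphs.

\begin{Definition}
A \emph{tree of planes of multiplicity $n$} consists of an oriented tree, a set
$X_u$ with a simply transitive action of $W$ for each vertex $u$, and a partial
bijection for each edge. For an edge from $u$ to $u'$, the partial bijection has
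the form
\[
z+\beta w\longmapsto z'+\alpha w\qquad(w\in W)
\]
for some $z\in X_u$ and $z'\in X_{u'}$. We require that each $\beta W$-orbit be
the domain for exactly $n$ edges, and that each $\alpha W$-orbit be the range
for exactly $n$ edges.

The associated graph has vertex set $\bigsqcup_uX_u$. A vertex $z$ is joined to
the four points $z+(\pm1\pm i)$ and to its images under the partial bijections.
\end{Definition}

This graph is connected and locally finite.

\begin{Lemma}\label{lem-unique}
Any two trees of planes of the same multiplicity have isomorphic graphs.
\end{Lemma}

\begin{proof}
Start with a $W$-equivariant bijection between one set $X_u$ on each side, and
extend outwards along the tree. Once the map is defined on $X_u$, match the
edges at $u$ with the edges at the corresponding vertex, respecting their
orientation and the orbit of $X_u$ they use. This is possible, and compatible
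with the one edge that may already be matched, because each orbit is used
exactly $n$ times. For a new neighbour $u'$, the two partial bijections
prescribe the map on a single orbit of $\alpha W$ or $\beta W$ in $X_{u'}$. It
is equivariant there, so it extends uniquely to a $W$-equivariant bijection on
$X_{u'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-geometry}(2)]
Put $n=|K|$. Since $\Gamma=\Lambda\jmath(V)$, the tree $T$ has vertex set
$\Lambda/P_0$ and edge set $\Lambda/\jmath(W)$. By \eqref{eq-P0}, the group $W$
acts freely on $\Lambda/K$ by right multiplication, and its orbits correspond to
the vertices of $T$. To the edge $g\jmath(W)$ we attach the partial bijection
\[
g\jmath(w)K\longmapsto g\jmath(w)tK=gt\iota(w)K ,
\]
that is, $gK+\beta w\mapsto gtK+\alpha w$. The subgroups $\jmath(W)$ and
$\iota(W)$ have index $n$ in $\beta W\times K$ and $\alpha W\times K$
respectively. So we obtain a tree of planes of multiplicity $n$. The group
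$\Lambda$ acts transitively on the vertices of its graph $X$, with stabilizers
of order $n$.

Now let
\[
M=\langle\, W,\,t_1,\dots,t_n \mid t_j(\alpha w)t_j^{-1}=\beta w
\text{ for all } w\in W \text{ and all } j \,\rangle .
\]
The cosets of $W$ in $M$, with the maps
$g\cdot\beta w\mapsto gt_j\cdot\alpha w$, form a tree of planes of multiplicity
$n$ over the Bass--Serre tree of $M$. By Lemma~\ref{lem-unique}, $M$ acts simply
transitively on the vertices of $X$. So $M\times K$, with $K$ acting trivially,
also acts transitively with stabilizers of order $n$.

We conclude with an observation of Sabidussi \cite{Sab}. Suppose a group $G$
acts transitively on the vertices of $X$ with stabilizers of order $n$, and let
$o$ be a vertex. Then $\{g\neq1 : d(o,go)\leq1\}$ is a finite generating set of
$G$. The corresponding Cayley graph is obtained from $X$ by replacing each
vertex with a complete graph on $n$ vertices and each edge with a complete
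bipartite graph. Hence $\Lambda$ and $M\times K$ have isomorphic Cayley graphs.
The group $M\times K$ maps onto $F_n$, so it has short free subgroups.
\end{proof}

\section{Arbitrary finite quotients}\label{s-family}

Let $Q$ and $\cF$ be as in Theorem~\ref{thm-family}. Choose a prime
$p\equiv1\pmod4$ that does not divide $|Q|$. In this section $\alpha$ and
$\beta=\bar\alpha$ denote Gaussian integers with $\alpha\beta=p$. They are
coprime, and $\Z[i]/(\alpha)\simeq\Z[i]/(\beta)\simeq\F_p$.

In \S\ref{ss-explicit}, two permutations were distinguished by their numbers of
fixed points. Here we distinguish the subgroups outside $\cF$ in the same way.

\subsection{Two permutation representations}

For a finite $Q$-set $\Sigma$ and $R\leq Q$, let $\Sigma^R$ be the set of fixed
points of $R$. Burnside's table of marks, with entries $|(Q/R')^R|$ indexed by
conjugacy classes of subgroups, is triangular with non-zero diagonal. This has
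two consequences. First, a finite set with an action of a finite group is
determined by the numbers of fixed points of all subgroups. Second, the
indicator function of the complement of $\cF$ is a rational combination of the
functions $R\mapsto|(Q/R')^R|$. Clearing denominators and separating signs, we
obtain finite $Q$-sets $\Sigma,\Sigma'$ with
\begin{equation}\label{eq-marks}
|\Sigma^R|=|\Sigma'^R|\quad\Longleftrightarrow\quad R\in\cF .
\end{equation}
We add a fixed point and a free orbit to both sets, and then replace each set by
two copies of itself. This preserves \eqref{eq-marks}. Since $\cF$ is closed
under taking subgroups, $\Sigma$ and $\Sigma'$ are isomorphic as $R$-sets for
every $R\in\cF$. In particular $|\Sigma|=|\Sigma'|$.

Let $M$ be a free $\F_p[Q]$-module of rank $|\Sigma|$, and let $Q$ act
diagonally on $\Omega=\Sigma\times M$. We call the sets $\{\sigma\}\times M$
\emph{fibres}. Let $N\simeq M^\Sigma$ be the group of permutations of $\Omega$
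that act on each fibre by a translation. We get an action of $N\rtimes Q$ on
$\Omega$. It is by even permutations, since $p$ is odd and the $Q$-set $\Omega$
is a union of two isomorphic copies. Define $\Omega'$ and $N'$ from $\Sigma'$ in
the same way, with the same module $M$.

\begin{Lemma}\label{lem-alt}
Let $R\in\cF$. There is an $R$-equivariant bijection $f\colon\Omega'\to\Omega$
such that $N$ and $fN'f^{-1}$ generate $\Alt(\Omega)$. Moreover there are two
such bijections that differ by an odd permutation.
\end{Lemma}

\begin{proof}
Using an isomorphism of $R$-sets $\Sigma'\to\Sigma$, we may assume that
$\Omega'=\Omega$ and $N'=N$. Let $\sigma_0\in\Sigma$ be a fixed point, and let
$\sigma_1,\dots,\sigma_k$ represent the other $R$-orbits, with $\sigma_1$ in a
free orbit. Let $m_1,\dots,m_k$ be distinct elements of an $\F_p[Q]$-basis of
$M$. Let $f$ be the involution that exchanges $(r\sigma_j,rm_j)$ with
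$(\sigma_0,rm_j)$ for all $r\in R$ and $1\leq j\leq k$, and that fixes all other
points. It is $R$-equivariant.

The set $D=f(\{\sigma_0\}\times M)$ meets every fibre. It meets the fibre $D_1$
over $\sigma_1$ in exactly one point $\omega$. Call a set \emph{special} if it
is $D$ or a fibre. For each special set, the group $G=\langle N,fNf^{-1}\rangle$
has a subgroup acting simply transitively on that set and trivially on its
complement. So $G$ is transitive. It also contains two permutations with
supports $D$ and $D_1$, and their commutator is a $3$-cycle.

We check that $G$ is primitive. If a block meets a special set without being
contained in it, then it contains that set. Let $B$ be a block containing
$\omega$ and at least one other point. It is not contained in
$D\cap D_1=\{\omega\}$, so it contains one of $D,D_1$, and then it contains the
other as well. Thus $B$ meets every fibre and lies in none, so $B=\Omega$. A
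primitive group containing a $3$-cycle contains the alternating group
\cite[Theorem 3.3A]{DM}. Hence $G=\Alt(\Omega)$.

For the last claim, let $\sigma,\sigma^*$ be two fixed points of $\Sigma$.
Exchanging $(\sigma,m)$ with $(\sigma^*,m)$ for all $m$ is an odd permutation,
since $|M|$ is odd. It commutes with $R$ and normalizes $N$, so we may
precompose $f$ with it.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-family}}

Put $K=\Alt(\Omega)$, which is perfect. Fix a bijection $\Omega'\to\Omega$, so
that both $N\rtimes Q$ and $N'\rtimes Q$ map to $K$. Let $U$ be a free
$\Z[i][Q]$-module of sufficiently large finite rank, and choose surjections of
$Q$-modules $U/\beta U\to N$ and $U/\alpha U\to N'$. With $C=U\rtimes Q$, we
obtain homomorphisms
\[
\rho\colon C\to N\rtimes Q\to K,\qquad \rho'\colon C\to N'\rtimes Q\to K,
\]
that are trivial on $\beta U$ and on $\alpha U$ respectively. Let $P=C\times K$,
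and define injective homomorphisms $\iota,\jmath\colon C\to P$ by
\[
\iota(u,q)=\bigl((\alpha u,q),\,\rho(u,q)\bigr),\qquad
\jmath(u,q)=\bigl((\beta u,q),\,\rho'(u,q)\bigr).
\]
Let $\Gamma$ be the associated HNN-extension. The projection $P\to C\to Q$
extends to $\chi\colon\Gamma\to Q$ with $\chi(t)=1$. We write
$\Gamma_R=\chi^{-1}(R)$.

\begin{Lemma}\label{lem-F-lattice}
The group $\Gamma$ is a cocompact lattice in $\Isom(\R^d)\times\Aut(T)$, where
$d$ is the $\Z$-rank of $U$.
\end{Lemma}

\begin{proof}
Give the complex vector space $U\otimes_\Z\R$ a $Q$-invariant Hermitian metric.
The affine action of $C$ on it is isometric, faithful, proper and cocompact. Let
$K$ act trivially, and let $t$ act by the scalar $\beta/\alpha$, which has
modulus one. This defines an action of $\Gamma$. Both $\iota(C)$ and $\jmath(C)$
have index $p^{d/2}|K|$ in $P$, so Lemma~\ref{lem-lattice} applies.
\end{proof}

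\begin{Lemma}\label{lem-F-in}
If $R\in\cF$, then $\Gamma_R$ is nearly amenable.
\end{Lemma}

\begin{proof}
For $q\in Q$ we have $\iota(q)t\iota(q)^{-1}=\iota(q)\jmath(q)^{-1}t\in Kt$. So
$\iota(Q)$ normalizes the subgroup $\langle U\times K,t\rangle$ of $\ker\chi$,
and the two together generate $\Gamma$. It follows that
$\ker\chi=\langle U\times K,t\rangle$ and that
\begin{equation}\label{eq-GammaR}
\Gamma_R=\langle\, U\times K,\ t,\ \iota(R)\,\rangle .
\end{equation}

By Lemma~\ref{lem-alt}, with the appropriate choice of parity, there is $k\in K$
such that
\[
k\rho'(r)k^{-1}=\rho(r)\ \text{ for all } r\in R,
\qquad
\langle\rho(U),\,k\rho'(U)k^{-1}\rangle=K .
\]
Put $t_R=kt$. The first equality says that $t_R$ centralizes $\iota(R)$. For
$u\in U$, the element $\jmath(\alpha u)=\iota(\beta u)$ has trivial
$K$-coordinate, so
\[
t_R\,\iota(\alpha u)\,t_R^{-1}=k\,\jmath(\alpha u)\,k^{-1}=\iota(\beta u).
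\]
The subgroup of $U\times K$ generated by $\iota(U)$ and
$t_R\iota(U)t_R^{-1}=k\jmath(U)k^{-1}$ projects onto $\alpha U+\beta U=U$ and
onto $K$. By Lemma~\ref{lem-perfect} it is $U\times K$. In view of
\eqref{eq-GammaR}, the group $\Gamma_R$ is generated by $\iota(U)$, $\iota(R)$
and $t_R$. Proposition~\ref{prop-folner} applies.
\end{proof}

\begin{Lemma}\label{lem-F-out}
If $H$ is the pointwise stabilizer in $\Gamma$ of a monotone path, then
$\chi(H)\in\cF$.
\end{Lemma}

\begin{proof}
As $\cF$ is closed under conjugation, we may assume that $H$ has the form
\eqref{eq-stab}. Put $R=\chi(H)$. Consider the projection $P\to Q\times K$, and
let $Q\times K$ act on $\Omega$ through $K$. The images of $\iota(C)$ and
$\jmath(C)$ are copies of $N\rtimes Q$ and $N'\rtimes Q$, acting as they do on
$\Omega$ and on $\Omega'$. The image $\overline H$ of $H$ is conjugate into each
of them.

In particular the kernel of $\overline H\to R$ is an abelian $p$-group. By the
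Schur--Zassenhaus theorem it has a complement $L$. By the conjugacy part of the
same theorem, a subgroup of $N\rtimes Q$ of order prime to $p$ is conjugate to
its projection to $Q$. So $L$ is conjugate in $Q\times K$ to the subgroup $R$ of
$N\rtimes Q$. Likewise it is conjugate to the subgroup $R$ of $N'\rtimes Q$.
Counting the fixed points of $L$ in both ways gives
\[
|\Sigma^R|\,|M^R|=|\Omega^L|=|\Sigma'^R|\,|M^R| .
\]
Since $M^R$ contains $0$, we conclude from \eqref{eq-marks} that $R\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-family}]
By Lemmas~\ref{lem-F-lattice} and~\ref{lem-F-in}, it remains to treat a subgroup
$R\notin\cF$. Such a subgroup is non-trivial, and $(h,\chi)$ maps $\Gamma_R$
onto $\Z\times R$. By Lemma~\ref{lem-F-out}, the pointwise stabilizer in
$\Gamma_R$ of a monotone path is mapped to a member of $\cF$, hence to a proper
subgroup of $R$. Theorem~\ref{thm-criterion} shows that $\Gamma_R$ has short
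free subgroups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-deep}]
Take $Q$ of prime order $m>n$, and let $\cF$ consist of the trivial subgroup.
The group $\Gamma$ above is CAT(0), and $\ker\chi$ is nearly amenable. Let
$G\leq\Gamma$ have index at most $n$. Its image in $\Z/m\Z\times Q$ has index
less than $m$, so it is the whole group. By Lemma~\ref{lem-F-out}, $\chi$ is
trivial on the pointwise stabilizer of every monotone path. So $G$ has short
free subgroups by Theorem~\ref{thm-criterion}.
\end{proof}

\end{document}
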